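# Langlands duality in twisted $\mathcal N=2^*$ gauge theory: $Spin(5)$ and $SO(5)$ on four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the generating function of the point and surface observables of the twisted, mass-deformed $\mathcal N=4$ theory with gauge groups $Spin(5)=Sp(4)$ and $SO(5)$. The result holds on all simply connected Kähler surfaces with $b_2^+>1$, for any 't Hooft flux and any Spin$^c$ structure. It is a sum over six vacua, labelled by the roots of two cubics, and is bilinear in the Seiberg-Witten invariants. The couplings in each vacuum are found in closed form from the anharmonic oscillations of a Calogero-Moser system. A seventh vacuum, which is superconformal, is shown not to contribute. The generating function is covariant under the Hecke group, whose element $\tau\to-1/(2\tau)$ exchanges the two gauge groups. A special case is the Vafa-Witten partition function of surfaces of general type for a non-simply-laced group.

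## 1. Introduction

On a four-manifold with $b_2^+>1$, the correlators of a twisted $\mathcal N=2$ gauge theory are sums over a few special vacua, whose contributions can be written in terms of Seiberg-Witten invariants [1,2]. Labastida and Lozano [3] carried out this computation on spin manifolds for the mass-deformed $\mathcal N=4$ theory, now called $\mathcal N=2^*$, with gauge groups $SU(2)$ and $SO(3)$. They showed that the duality found by Vafa and Witten for the partition function [4,5] extends to correlation functions.

Manschot and Moore [6] later removed the spin condition by coupling the theory to a Spin$^c$ structure, and they also treated $b_2^+=1$. For $SU(N)$, Göttsche, Kool and Laarakker [7] conjectured Vafa-Witten partition functions up to $N=5$. Blow-up and symmetry relations for the monopole part were recently proved in [8]. There are also proposals for simply-laced groups on $K3$ [9].

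For a non-simply-laced group, duality exchanges long and short roots, and a Hecke group replaces the modular group. Wu [10] proposed the transformation laws and posed the computation on Kähler surfaces as an open problem. We know of no such computation on a surface with $K^2\neq0$, with or without observables.

In this paper we solve that problem for $so(5)=sp(4)$, with the mass, the observables of [3] and the Spin$^c$ structure of [6] included. The result is eqs. (4.10)-(4.11).

The main difficulty is that in rank two one needs the couplings between the two photons, and the gravitational couplings, at points where two hypermultiplets are massless. These points are equilibria of the integrable system that solves the theory. We obtain the couplings by quadratures from the Birkhoff normal form at an equilibrium. The equilibria and their permutation under duality were studied by Bourget and Troost [11]. Renormalization group equations were used for a similar purpose in pure $SU(N)$ theory by Edelstein and Mas [12]. The use of blow-ups to constrain couplings goes back to [13].

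The derivation is a field-theory one, in the same sense as those of [2,3,6]. Its inputs are the Calogero-Moser solution [14] and the standard rules for the twisted low-energy action [2,6,13,15,16]. We do not claim a theorem about compactified moduli spaces.

Sect. 2 describes the Coulomb branch and expands the prepotential at a singular point. Sect. 3 introduces the twisted theory and finds the vacua that contribute. In sect. 4 we derive the generating function, and in sect. 5 its duality properties. Sect. 6 contains limits and examples, and sect. 7 our conclusions. An appendix lists the identities we use.

## 2. The moduli space of the $so(5)$ theory

### 2.1 The mass-deformed theory and the Calogero-Moser solution

The roots of $so(5)$ are $\pm e_1\pm e_2$ and $\pm e_j$, with simple roots $\alpha_1=e_1-e_2$ and $\alpha_2=e_2$. Let $\tau$ be the microscopic coupling, $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. We will use the functions

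$$
N=\eta(\tau)\eta(2\tau),\quad \varphi=\frac{\vartheta_3^2\vartheta_4^2}{8},\quad
\beta_0=\frac{\vartheta_3^2+\vartheta_4^2}{2N},\quad \beta_1=\frac{\vartheta_3^2-\vartheta_4^2}{2N},\quad
t=\frac{\beta_0^2+\beta_1^2}{\beta_0^2-\beta_1^2}.
$$

Let $\wp$ and $\tilde\wp$ be the Weierstrass functions with periods $(2\pi,2\pi\tau)$ and $(2\pi,4\pi\tau)$. The theory with adjoint mass $m$ is solved by the twisted Calogero-Moser system [14], with the ratio of couplings fixed in [17]:

$$
H=\tfrac12(p_1^2+p_2^2)+m^2U,\qquad
U=\wp(\theta_1+\theta_2)+\wp(\theta_1-\theta_2)+2\tilde\wp(2\theta_1)+2\tilde\wp(2\theta_2). \tag{2.1}
$$

The Coulomb branch is parametrized by $H$ and by a quartic integral $H_4$. The terms cubic in momenta in $\{H,H_4\}=0$ give

$$
H_4=p_1^2p_2^2+2m^2\big[\wp(\theta_1+\theta_2)-\wp(\theta_1-\theta_2)\big]p_1p_2+4m^2\big[\tilde\wp(2\theta_2)p_1^2+\tilde\wp(2\theta_1)p_2^2\big]+\cdots, \tag{2.2}
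$$

where the omitted term depends only on $\theta$.

The special coordinates $a=(a_1,a_2)$ are action variables. The prepotential, normalized as $\mathcal F=\frac12a^2\log q+\cdots$, satisfies the renormalization group equation [14]

$$
D\mathcal F\big|_{a,m}=H,\qquad H=\tfrac12a^2-4m^2D\log N+O(m^4/a^2). \tag{2.3}
$$

At $q=0$ one has $H+\frac12m^2=\frac12a^2$ exactly.

The system is self-dual [11]. With $R=\begin{pmatrix}1&1\\1&-1\end{pmatrix}$, the canonical transformation

$$
\tau'=-\frac1{2\tau},\qquad \theta'=\frac{R\theta}{2\tau},\qquad (p_1',p_2')=\tau R(p_1,p_2) \tag{2.4}
$$

exchanges the $\wp$ and $\tilde\wp$ terms and gives $H'=2\tau^2H$. We set $m=1$ except where $m$ is displayed.

### 2.2 Equilibria

Put $s=\theta_1+\theta_2-\pi$ and $z=\theta_1-\theta_2+\pi$. Then

$$
H=p_s^2+p_z^2+\wp(s+\pi)+\wp(z-\pi)+2\tilde\wp(z+s)+2\tilde\wp(z-s),
$$

which is even in $s$. Define $Y$ by $\tilde\wp(z)=\varphi\,(Y+t/3)$. At $s=0$, eq. (A.3) gives

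$$
U=4\varphi\Big(t+Y+\frac{Y+t}{Y^2-1}\Big),\qquad
\frac{dU}{dY}=\frac{4\varphi\,Y(Y^3-3Y-2t)}{(Y^2-1)^2}.
$$

Each root $Y=y$ of the cubic is therefore an equilibrium, with energy $u$:

$$
y^3-3y=2t,\qquad u=2\varphi y^3. \tag{2.5}
$$

We also introduce $r$ by

$$
y^2-3r^2=1. \tag{2.6}
$$

As $q\to0$, one root tends to $2$ and the other two tend to $-1$. We call the first the *principal vacuum*. There

$$
y=2+\tfrac{64}{9}q+\cdots,\qquad r=1+\tfrac{128}{27}q+\cdots. \tag{2.7}
$$

In this vacuum $u+\wp(\pi)=\frac{13}{6}+\frac{28}{3}q+\frac{2164}{81}q^2+\cdots$, which agrees with the series $V_1/4\pi^2$ in eq. (2.16) of [11].

### 2.3 The prepotential at the principal vacuum

At a root of (2.5), we have

$$
\tilde\wp=\tfrac16\varphi y(y^2+3),\qquad \tilde\wp'^{\,2}=2\varphi^3y(y^2-1)^2,\qquad \tilde\wp''=2\varphi^2(y^4-1).
$$

Using also $\tilde\wp'''=12\tilde\wp\tilde\wp'$ and (A.3), the non-zero derivatives of $U$ of orders two to four are

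$$
\begin{aligned}
U_{ss}&=8\varphi^2y^4, & U_{zz}&=24\varphi^2y^2(y^2-1),\\
U_{zss}&=8\varphi y(y^2+3)\tilde\wp', & U_{zzz}&=-24\varphi y(y^2-1)\tilde\wp',\\
U_{ssss}&=16\varphi^3y(y^6+9y^4-9y^2-9), & U_{zzzz}&=48\varphi^3y(y^2-1)(3y^4+10y^2-9),\\
U_{zzss}&=16\varphi^3y(y^2-1)(y^4+10y^2-3).
\end{aligned}
$$

Let $\tilde a_1,\tilde a_2$ be the action variables of the $s$ and $z$ modes. They are the periods of the two vanishing cycles. The Birkhoff normal form reads

$$
H=u+\sum_i\omega_i\tilde a_i+\tfrac12\sum_{i,j}\omega_{ij}\tilde a_i\tilde a_j+\cdots,
$$

with $\omega_1^2=2U_{ss}$ and $\omega_2^2=2U_{zz}$. Second-order classical perturbation theory gives

$$
\begin{aligned}
\omega_{12}&=\frac1{\omega_1\omega_2}\Big(U_{zzss}-\frac{2U_{zzz}U_{zss}}{\omega_2^2}-\frac{4U_{zss}^2}{4\omega_1^2-\omega_2^2}\Big),\\
\omega_{11}&=\frac1{2\omega_1^2}\Big(U_{ssss}-\frac{4U_{zss}^2}{\omega_2^2}+\frac{2U_{zss}^2}{4\omega_1^2-\omega_2^2}\Big),\\
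\omega_{22}&=\frac1{2\omega_2^2}\Big(U_{zzzz}-\frac{10\,U_{zzz}^2}{3\omega_2^2}\Big).
\end{aligned}
$$

The denominator $4\omega_1^2-\omega_2^2=16\varphi^2y^2(y^2+3)$ cancels against $U_{zss}^2$, and we find

$$
\begin{gathered}
\omega_1=4\varphi y^2,\qquad \omega_2=12\varphi yr,\qquad \omega_{12}=8\varphi r,\\
\omega_{11}=\frac{2\varphi}{3y}(y^4+5y^2-12),\qquad \omega_{22}=\frac{2\varphi}{3y}(y^4+10y^2-8).
\end{gathered} \tag{2.8}
$$

At $q=0$ these equal $2,3,1,1,2$, and $u+\frac12=\frac52$. This is the Taylor expansion of $\frac12a^2$ about $a=(2,1)$ in the variables $\alpha_i\cdot a-1$. Hence $\tilde a_i=\alpha_i\cdot a-m$: the hypermultiplets of the two simple roots are massless in the principal vacuum.

Apart from $\tau$-independent logarithms, such as $\frac12\tilde a_i^2\log\tilde a_i$, the prepotential is homogeneous of degree two and regular there:

$$
\mathcal F_{\rm reg}=m^2F_0+m\sum_iF_i\tilde a_i+\tfrac12\sum_{i,j}F_{ij}\tilde a_i\tilde a_j+\cdots.
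$$

By (2.3), $DF_0=u$, $DF_i=\omega_i$ and $DF_{ij}=\omega_{ij}$. From (2.5) and (A.1),

$$
Dy=\tfrac23\varphi\,(y^2-1)(y^2-4).
$$

All six integrals are therefore elementary. Up to constant factors,

$$
\begin{aligned}
e^{F_0}&\propto\frac{(y^2-4)^2}{r}, & e^{F_1}&\propto\frac{(y-2)^2(y+1)}{(y+2)^2(y-1)}, & e^{F_2}&\propto\Big(\frac{r-1}{r+1}\Big)^3,\\
e^{F_{12}}&\propto\frac{2r-y}{2r+y}, & e^{F_{11}}&\propto\frac{(y^2-1)(y^2-4)}{y^3}, & e^{F_{22}}&\propto\frac{(y^2-4)^2}{y^2r}.
\end{aligned} \tag{2.9}
$$

We also need the Jacobian $J=\partial(H,H_4)/\partial(\tilde a_1,\tilde a_2)$. At the equilibrium, the part of (2.2) that is quadratic in momenta equals

$$
2\big[\wp(\pi)-\wp(z-\pi)\big](p_s^2-p_z^2)=-4\varphi y\,(p_s^2-p_z^2),
$$

plus a multiple of $p_s^2+p_z^2$. To quadratic order $H_4$ is linear in the $\tilde a_i$, with $\omega_1\tilde a_1=p_s^2+\cdots$ and $\omega_2\tilde a_2=p_z^2+\cdots$. Therefore

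$$
J=8\varphi y\,\omega_1\omega_2=384\,\varphi^3y^4r. \tag{2.10}
$$

## 3. The twisted theory

### 3.1 Adjoint non-Abelian monopoles

Let $X$ be a simply connected four-manifold of simple type, with $b_2^+>1$ and odd. Let $c$ be the class of the Spin$^c$ structure to which the adjoint hypermultiplet is coupled [6]. From the Euler characteristic $\chi$ and the signature $\sigma$ we form the integers

$$
\nu=\frac{\chi+\sigma}4,\qquad \kappa=2\chi+3\sigma,\qquad \ell=\frac{c^2-\kappa}8 .
$$

The setting of [3] is $c=0$. On a Kähler surface with canonical class $K$, the choice $c=\pm K$ gives the Vafa-Witten twist [5,6].

The adjoint monopole equations have complex virtual dimension $10\ell$, so the partition function scales as $m^{-10\ell}$. Let $\mathcal O$ be the quadratic Casimir, normalized so that its vacuum value is $H$, and let $I(S)$ be its descendant on a two-cycle $S$. We wish to compute

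$$
Z_\xi(\tau;p,S)=\big\langle e^{p\mathcal O+I(S)}\big\rangle_\xi ,
$$

where $\xi\in H^2(X,\mathbb Z_2)$ is the class $w_2$ of the $SO(5)$ bundle. As in [4], $Z_{SO(5)}=\sum_\xi Z_\xi$ and $Z_{Spin(5)}=\frac12Z_0$.

On the Coulomb branch the flux is a pair $\lambda=(\lambda_1,\lambda_2)$ of integral classes with $\lambda_1+\lambda_2\equiv\xi$ mod 2. The holomorphic part of its weight is [2,6,13,15]

$$
A^\chi B^\sigma\exp\Big[-\int_X\mathcal F\big(a+\lambda,\ m+\tfrac12c,\ \log q-S-p\big)\Big]. \tag{3.1}
$$

Here $S$ stands for its Poincaré dual, $p$ multiplies the class of a point, and the integral selects the four-form in the Taylor expansion. The function $A^2$ is proportional to the Jacobian $J$. The function $B^8$ has a simple zero wherever a hypermultiplet is massless.

With ${\rm ind}(x)=(x^2-\sigma)/8$, the one-loop value of (3.1) at $p=S=0$ is

$$
N^{8\ell-\chi}\,q^{-\lambda^2/2}\,m^{-2(\nu+\ell)}\prod_\alpha(\alpha\cdot a)^{-\ell}\Big(\frac{\alpha\cdot a}{\alpha\cdot a+m}\Big)^{{\rm ind}(c+2\alpha\cdot\lambda)}. \tag{3.2}
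$$

The product runs over all roots, and the instanton moduli space is oriented by $c$.

The power of $N$ is a local counterterm, the analogue of the function $f$ of [3]. We fix it by requiring that, for $m/a\to0$, the exact weight tends to

$$
m^{-2(\nu+\ell)}N^{-\chi}\big(\Pi/N^4\big)^{-2\ell}q^{-\lambda^2/2},\qquad \Pi=a_1a_2(a_1^2-a_2^2). \tag{3.3}
$$

This agrees with the constant term in (2.3). Since $J\to2\Pi$, it also gives $A^2=J/(2N^6)$.

The ratio $A/B$ can be found from a blow-up [13]. Blow up a point, with exceptional class $E$, and replace $c$ by $c+E$ and $\xi$ by $\xi+jE$, where $j=0,1$. When the exceptional sphere is shrunk, it becomes a local operator, polynomial in the Casimirs and in $m$. As $\ell$ is unchanged, this operator has ghost number zero and is a multiple of the identity. Evaluating it with (3.3) gives

$$
\frac1N\sum_{n_1+n_2\equiv j}q^{(n_1^2+n_2^2)/2}=\beta_j. \tag{3.4}
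$$

Thus the blow-up multiplies the contribution of every vacuum by $\beta_j$.

### 3.2 The vacua that contribute

For $b_2^+>1$, a vacuum does not contribute if some photon couples to no massless charged state, because of fermion zero modes [2,15]. At weak coupling, the roots with $\alpha\cdot a\in\{0,\pm m\}$ must therefore span the plane. Up to the Weyl group there are five such points.

| $a/m$ | Light theory | Vacua with no free photon |
|---|---|---|
| $(2,1)$ | $U(1)^2$ with two hypermultiplets | the principal vacuum |
| $(\frac12,\frac12)$ | $U(2)$ with a hypermultiplet in the determinant | two, from pure $SU(2)$ |
| $(0,0)$ | pure $so(5)$ | three confining vacua |
| $(1,1)$ | $U(2)$ with one flavour | none |
| $(1,0)$ | $U(1)\times SO(3)$ with a charged triplet | one superconformal point |

In the fourth line, the singular points have either one massless hypermultiplet or an Argyres-Douglas cusp. One photon stays free in both cases.

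The vacua in the first two lines are the three roots of (2.5), since $u+\frac12\to\frac52,\frac14,\frac14$. Their images under (2.4) have $H+\frac12=O(q^{1/3})$, and are the three confining vacua.

We now show that the last point does not contribute when $X$ is Kähler. For $SU(N)$, a related vanishing was proved by Thomas [18].

The light fields are a line bundle $L$, an $SO(3)$ bundle $W$, and a $W$-valued spinor in the Spin$^c$ structure $c'=2c_1(L)-c$. Adding the indices of the spinor and of the two gauge fields gives the complex virtual dimension

$$
\Big[\tfrac38(c'^2-\sigma)+p_1(W)\Big]-\big[p_1(W)+3\nu\big]-\nu=\tfrac38(c'^2-\kappa)-\nu. \tag{3.5}
$$

The observables, and the interactions induced by the massive fields, are power series in operators of non-negative ghost number. A sector in which (3.5) is negative therefore contributes zero. It suffices to show that there are no solutions with $c'^2>\kappa$.

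We follow the treatment of Kähler manifolds in [1]. The unperturbed equations force $F^{0,2}=0$, so $c'$ must be of type $(1,1)$. In that case, perturb the $U(1)$ curvature equation by a holomorphic two-form $\Omega\neq0$. Write $c'=2c_1(\mathcal L)-K$. The two components of the spinor then give holomorphic sections $\psi$ of $\mathcal L\otimes W$ and $\tilde\psi$ of $K\otimes\mathcal L^{-1}\otimes W$. The two complex moment maps impose

$$
(\psi,\tilde\psi)=\Omega,\qquad \psi\wedge\tilde\psi=0,
$$

where $(\ ,\ )$ is the bilinear form on $W$. It follows that

$$
(\psi,\psi)\,(\tilde\psi,\tilde\psi)=\Omega^2\neq0.
$$

Hence both $K+c'$ and $K-c'$ are effective or zero. The same holds for solutions with pointlike instantons.

Write $K=K_0+\sum E_i$ and $c'=c_0+\sum n_iE_i$, where $K_0$ and $c_0$ come from the minimal model and $E_i\cdot E_j=-\delta_{ij}$. The $n_i$ are odd, so $\kappa-c'^2\geq K_0^2-c_0^2$. Since $K_0$ is nef and $K_0\pm c_0$ are effective or zero, $|c_0\cdot K_0|\leq K_0^2$. If $K_0\neq0$, the Hodge index theorem gives $c_0^2\leq K_0^2$. If $K_0=0$, then $c_0=0$.

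In all cases $c'^2\le\kappa$, so (3.5) is at most $-\nu<0$. Only the six Abelian vacua contribute.

## 4. Contributions from the singularities

### 4.1 The principal vacuum

Put $k_i=\alpha_i\cdot\lambda$, so that $k_1\equiv\xi$ mod 2. The massless hypermultiplets couple to the Spin$^c$ structures $x_i=2k_i-c$. By simple type, only classes with $x_i^2=\kappa$ occur.

The rule of [2,15] is to replace each determinant $\tilde a_i^{-{\rm ind}(x_i)}=\tilde a_i^{-\nu}$ in (3.1) by the Seiberg-Witten invariant $SW(x_i)$, and to evaluate the remaining factors at $\tilde a=0$. Let $\hat B$ be the limit of $B/(\tilde a_1\tilde a_2)^{1/8}$. At $p=S=0$, the coefficient of $SW(x_1)SW(x_2)$ is

$$
A^\chi\hat B^\sigma e^{-\frac14F_0c^2-\frac14\sum F_i\,x_i\cdot c-\frac18\sum F_{ij}\,x_i\cdot x_j}
=\mathcal A^\nu\mathcal B^\kappa\mathcal C^\ell\,f_1^{-k_1\cdot c}f_2^{-k_2\cdot c}g^{-k_1\cdot k_2}. \tag{4.1}
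$$

Using $\chi=12\nu-\kappa$, $\sigma=\kappa-8\nu$ and $c^2=\kappa+8\ell$, the new functions are

$$
\begin{gathered}
f_i=e^{(F_i-F_{12})/2},\qquad g=e^{F_{12}},\qquad \mathcal C=e^{2(F_1+F_2-F_0-F_{12})},\\
\mathcal A=A^{12}/\hat B^8,\qquad \mathcal B=(\hat B/A)\,\mathcal C^{1/8}e^{-(F_{11}+F_{22})/8}.
\end{gathered} \tag{4.2}
$$

The constants of integration are fixed by (3.2). At $a=(2,1)$ the positive roots have $\alpha\cdot a=1,1,2,3$ and fluxes $k_1,\ k_2,\ k_1+k_2,\ k_1+2k_2$. With $k_i^2=k_i\cdot c-2\ell$, we obtain as $q\to0$

$$
\mathcal A\simeq\tfrac38q^{-3/2},\quad \mathcal B\simeq q^{1/8},\quad \mathcal C\simeq\tfrac{2^8}{3^9}q^4,\quad
f_1\simeq4q^{1/2},\quad f_2\simeq\tfrac{128}{27}q,\quad g\simeq\tfrac{16}{27}q. \tag{4.3}
$$

Combining (2.7), (2.9) and (4.3) gives

$$
\begin{gathered}
g=\frac{2r-y}{2r+y},\qquad f_2=\frac{(r-1)(2r+y)}{(r+1)^2},\qquad \mathcal C=\frac{(y+1)^3f_2^4}{16(y-1)(y+2)^8},\\
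f_1^2\,g=\frac{(y-2)^2(y+1)}{(y+2)^2(y-1)}.
\end{gathered} \tag{4.4}
$$

By (A.4) and $\beta_1^2/\beta_0^2=(y-2)(y+1)^2/\big((y+2)(y-1)^2\big)$, the last equation is solved by

$$
f_1=\frac{\beta_1}{\beta_0}\,\frac{y+r-1}{y-r+1}. \tag{4.5}
$$

Next we impose (3.4). On the blow-up, each $k_i$ gives rise to $k_i$ and $k_i+E$, with the same Seiberg-Witten invariant, and $\kappa$ drops by one. So we need

$$
1+f_2=\beta_0\mathcal B,\qquad f_1(1+f_2g)=\beta_1\mathcal B.
$$

From (2.6) and (4.4),

$$
1+f_2=\frac{y(y+r-1)}{(r+1)^2},\qquad 1+f_2g=\frac{y(y-r+1)}{(r+1)^2}.
$$

By (4.5), both conditions hold with

$$
\mathcal B=\frac{y(y+r-1)}{(r+1)^2\beta_0}. \tag{4.6}
$$

We had two equations for one unknown. Their compatibility checks $F_1$, $F_2$ and $F_{12}$, with their constants, to all orders in $q$.

Finally, eliminating $\hat B$ from (4.2) gives $\mathcal A=A^4\,\mathcal C\,\mathcal B^{-8}e^{-F_{11}-F_{22}}$. The factors follow from (2.9), (2.10), (A.1) and (A.4):

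$$
A^4\propto\frac{y^8}{r^4(y^2-4)^{3/2}},\qquad
\mathcal C\mathcal B^{-8}\propto\frac{r^2(y^2-4)^3}{y^8},\qquad
e^{F_{11}+F_{22}}\propto\frac{r(y^2-4)^3}{y^5}.
$$

Since $(\beta_0\beta_1)^2=3r^2(y^2-4)^{1/2}$, the normalization (4.3) gives

$$
\mathcal A=\frac{48\,y^5r^3}{(\beta_0\beta_1)^6}. \tag{4.7}
$$

The observables are included by expanding (3.1) in $p$ and $S$. By (2.3), this multiplies (4.1) by

$$
\mathcal E=\exp\Big[m^2\big(p\,u-\tfrac12S^2Du\big)+m\,S\cdot\big(u\,c+\tfrac12\omega_1x_1+\tfrac12\omega_2x_2\big)\Big]. \tag{4.8}
$$

### 4.2 The other five vacua

The map (2.4) identifies the Coulomb branches at $\tau$ and $\tau'$, with their singular loci and period lattices, and it preserves $H\,d\log q$. These data determine the measure (3.1) up to a factor that does not depend on the vacuum. The two low-energy theories are therefore related by Abelian electric-magnetic duality, up to such a factor. We compute it at $m/a\to0$, using (3.3).

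In that limit $a'=\tau Ra$ and $N(\tau')=-i\sqrt2\,\tau N(\tau)$, so $(\Pi/N^4)^2$ is invariant. The $SO(5)$ theory at $\tau$ consists of two free vector multiplets with coupling $\tau$. In the $Spin(5)$ theory at $\tau'$ the fluxes are $\lambda=R\mu$ with $\mu$ integral. This gives two free multiplets with coupling $2\tau'=-1/\tau$.

A free twisted multiplet has modular weight $\chi/2$ [16]. After multiplication by $\eta^{-\chi}$, it is invariant under inversion of its coupling, up to a constant that depends only on $X$. Two inversions amount to charge conjugation, so this constant is a sign. It occurs twice and drops out. What remains is

$$
\Big(\frac{\eta(2\tau')}{\eta(\tau')}\cdot\frac{\eta(2\tau)}{\eta(\tau)}\Big)^\chi=2^{-\chi/2}.
$$

A flux $\xi$ shifts $\mu$ by $\frac12(\xi,\xi)$, which Poisson resummation turns into the phase $(-1)^{\xi\cdot(\lambda_1+\lambda_2)}$. The factor $\frac12$ in $Z_{Spin(5)}=\frac12Z_0$ changes $2^{-\chi/2}$ into $2^{-b_2/2}$. The transformation of $p$ and $S$ is found by applying (2.4) to the shifted coupling in (3.1).

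The contribution $Z_\xi[v]$ of a singular point $v$ is determined by the measure near it [2]. If $v'$ is the image of $v$, we conclude that

$$
\begin{gathered}
Z_\xi[v](\tau;p,S)=2^{-b_2/2}\sum_\zeta(-1)^{\xi\cdot\zeta}Z_\zeta[v'](\tau';p',S'),\\
S'=\frac{S}{2\tau^2},\qquad p'=\frac{p}{2\tau^2}+\frac{S^2}{4\pi i\tau^3}.
\end{gathered} \tag{4.9}
$$

The theory, counterterms included, is also unchanged under $\tau\to\tau+8$. Conjugating by (4.9), we see that $\tau'\to\tau'+8$ acts trivially on the flux sectors. It also fixes $\beta_0$ and $\beta_1$. However, the roots of (2.5) are

$$
y=w+w^{-1},\qquad w^3=\frac{\vartheta_3^2}{\vartheta_4^2}=\frac{\beta_0(\tau')}{\beta_1(\tau')}\simeq\tfrac14e^{-i\pi\tau'},
$$

so this transformation permutes them cyclically.

The two vacua near $a=(\frac12,\frac12)$ therefore contribute the expression of sect. 4.1, evaluated at the other two roots, with no further phase. Eq. (4.9) then gives the three confining vacua.

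### 4.3 The formula for the generating function

Given $(\beta_0,\beta_1,\varphi)$, put $t=(\beta_0^2+\beta_1^2)/(\beta_0^2-\beta_1^2)$. For $k_1\in H^2(X,\mathbb Z)$ define

$$
G_{k_1}(\beta_0,\beta_1,\varphi)=\sum_{y^3-3y=2t}\mathcal A^\nu\mathcal B^\kappa\mathcal C^\ell\sum_{k_2}SW(x_1)\,SW(x_2)\,f_1^{-k_1\cdot c}f_2^{-k_2\cdot c}g^{-k_1\cdot k_2}\,\mathcal E. \tag{4.10}
$$

Here $x_i=2k_i-c$ and $3r^2=y^2-1$. The couplings are given by (4.4)-(4.8), with $u=2\varphi y^3$, $\omega_1=4\varphi y^2$ and $\omega_2=12\varphi yr$. All exponents are integers.

The sign of $r$ is immaterial. Under $r\to-r$, one has $\omega_2\to-\omega_2$ and

$$
(\mathcal A,\mathcal B,\mathcal C,f_1,f_2,g)\to(-\mathcal A,\ \mathcal B f_2^{-1},\ \mathcal Cf_2^{-8},\ f_1g,\ f_2^{-1},\ g^{-1}).
$$

This is undone by $k_2\to c-k_2$, because $SW(-x)=(-1)^\nu SW(x)$ and $c^2=\kappa+8\ell$.

The generating function on any simply connected Kähler surface with $b_2^+>1$ is

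$$
\boxed{\;Z_\xi=m^{-10\ell}\sum_{k\in H^2(X,\mathbb Z)}\Big[\delta_{\xi,k}\,G_k(\beta_0,\beta_1,\varphi)+2^{-b_2/2}(-1)^{\xi\cdot k}\,G_k\Big(\frac{\beta_0+\beta_1}{\sqrt2},\frac{\beta_0-\beta_1}{\sqrt2},-\frac{\vartheta_2^4}{16}\Big)\Big]\;} \tag{4.11}
$$

where $\delta_{\xi,k}$ imposes $k\equiv\xi$ mod 2. The arguments of the second term come from (4.9) and (A.2).

The Kähler condition was used only in sect. 3.2. On any other simply connected manifold of simple type, (4.11) is the contribution of the six Abelian vacua. It is the full answer whenever the $U(1)\times SO(3)$ equations, for some perturbation, have no solutions in the sectors where (3.5) is non-negative.

## 5. Duality transformations of the generating function

The map $(\tau,p,S)\to(\tau',p',S')$ is an involution, and so is the Fourier transform in (4.9). Together they exchange the two terms of (4.11). Therefore

$$
Z_\xi(\tau';p',S')=2^{-b_2/2}\sum_\zeta(-1)^{\xi\cdot\zeta}Z_\zeta(\tau;p,S). \tag{5.1}
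$$

This law is inherited from the self-duality of the Coulomb branch, as in [3].

The microscopic action and the counterterm in (3.3) also require

$$
Z_\xi(\tau+1;p,S)=e^{-i\pi\chi/4}(-1)^{\xi^2}Z_\xi(\tau;p,S). \tag{5.2}
$$

We used only the eighth power of this transformation in sect. 4.2, so (5.2) tests the result. We now verify it for each term of (4.11).

In the first term, $(\beta_0,\beta_1)\to e^{-i\pi/4}(\beta_0,-\beta_1)$, while $t$ and $\varphi$ are fixed. The only changes are

$$
\mathcal A\to-\mathcal A,\qquad \mathcal B\to e^{i\pi/4}\mathcal B,\qquad f_1\to-f_1.
$$

They produce the factor $(-1)^\nu e^{i\pi\kappa/4}(-1)^{k\cdot c}$. This is the phase in (5.2), since $\chi=12\nu-\kappa$ and $k\cdot c\equiv\xi^2$ mod 2.

In the second term, the first two arguments of $G_k$ are exchanged and multiplied by $e^{-i\pi/4}$, and the third changes sign. Thus $t\to-t$, and we may take $(y,r)\to(-y,r)$. Then $u$ and $\omega_2$ are fixed, $\omega_1\to-\omega_1$, and (4.4)-(4.7) give

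$$
(\mathcal A,\mathcal B,\mathcal C,f_1,f_2,g)\to(\mathcal A,\ e^{i\pi/4}\mathcal Bf_1^{-1},\ \mathcal Cf_1^{-8},\ f_1^{-1},\ f_2g,\ g^{-1}).
$$

Now substitute $k\to c-k$. The extra powers of $f_1$ and $g$ cancel. The Seiberg-Witten invariant supplies $(-1)^\nu$, and the flux phase supplies $(-1)^{\xi\cdot c}=(-1)^{\xi^2}$. With $e^{i\pi\kappa/4}$, this is again the phase in (5.2).

Eqs. (5.1) and (5.2) establish covariance under the whole Hecke group. In particular,

$$
Z_{Spin(5)}\Big(-\frac1{2\tau};\ \frac p{2\tau^2}+\frac{S^2}{4\pi i\tau^3},\ \frac S{2\tau^2}\Big)=2^{-\chi/2}\,Z_{SO(5)}(\tau;p,S). \tag{5.3}
$$

This is the duality between $Sp(4)$ and its Langlands dual $SO(5)$, for all correlators of $\mathcal O$ and $I(S)$. At $p=S=0$ it is a law of the kind proposed in [10], in a normalization where the modular weight is zero. The shift of $p$ by $S^2$ is the counterpart of the contact term found in [3].

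## 6. More properties of the generating function

### 6.1 The $\mathcal N=2$ limits

The two vacua near $a=(\frac12,\frac12)$ were reached by duality, so their weak-coupling limit gives an independent test. Let $\rho^4=-3$. For a root $y\to-1$ we may take $r\simeq\frac43\rho q^{1/4}$, and our formulae give

$$
\mathcal A\simeq-\frac{q^{-3/4}}{4\rho^5},\quad \mathcal B\simeq2q^{1/8},\quad \mathcal C\simeq\frac{16q^{3/2}}{3\rho^2},\quad f_1\simeq\frac{6q^{1/4}}{\rho},\quad f_2\simeq1,\quad g\simeq-1. \tag{6.1}
$$

We compare this with a direct computation. The light gauge field lives on a $U(2)$ bundle $V$, with $c_1(V)=k_1$ and $SU(2)$ instanton number $n$. The Dirac indices are

$$
i_V=2\nu+\tfrac32\ell+\tfrac34k_1\cdot c-n,\qquad i_{V^*}=i_V-k_1\cdot c.
$$

According to (3.2), the classical action and the massive fields contribute

$$
\begin{aligned}
&q^{\,n+3\ell/2-\chi/8-k_1\cdot c/4}(-16)^\ell\,2^{-\nu-k_1\cdot c}\,3^{-i_V}(-1)^{i_{V^*}}\\
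&\qquad=(\rho q^{1/4})^{4n-3\nu}\,q^{\kappa/8}\Big(\frac{q^{-3/4}}{2\rho^5}\Big)^{\nu}\Big(\frac{16q^{3/2}}{3\rho^2}\Big)^{\ell}\Big(\frac{\rho}{6q^{1/4}}\Big)^{k_1\cdot c}.
\end{aligned}
$$

The first factor on the right is the instanton weight of Donaldson theory with scale $\rho q^{1/4}$. The massless hypermultiplet gives $SW(x_1)$. Witten's formula [1,19], with a factor $\frac12$ for the centre of $SU(2)$, gives

$$
2^{\kappa-\nu}\sum_{k_2}(-1)^{k_1\cdot k_2}SW(-x_2)
$$

for each of the two vacua. The product of these factors is exactly (6.1), including all phases.

The second term of (4.11) contains the Donaldson invariants of $so(5)$. As $q\to0$, its roots satisfy $y^3\simeq\frac14q^{-1/2}$. Taking $r\simeq y/\sqrt3$, we find

$$
f_1\simeq f_2\simeq2+\sqrt3,\quad g\simeq(2-\sqrt3)^2,\quad \mathcal A\simeq\frac{16}{\sqrt3\,y},\quad \mathcal B\simeq\sqrt2\,(3+\sqrt3)\,q^{1/8}.
$$

A minimal surface of general type has basic classes $\pm K$ only, with $SW(-K)=1$ and $SW(K)=(-1)^\nu$. For $c=-K$ and $p=S=0$, the leading term is

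$$
2\big(1+(-1)^{\xi\cdot K}\big)\,(2q^{1/8})^{\kappa}\Big[(3+\sqrt3)^\kappa+(-1)^\nu(3-\sqrt3)^\kappa\Big]\sum_y\big(4\sqrt3\,y\big)^{-\nu}.
$$

For example, take $p_g=2$ and $K^2=1$, so that $\nu=3$ and $\chi=35$, and let $\xi\neq0$ with $\xi\cdot K$ even. The expression equals $q^{5-\chi/8}$. Instanton number 5 is precisely where the moduli space has dimension zero, and the predicted count is the integer 1. This supports the normalization in (4.9).

### 6.2 Vafa-Witten partition functions

Set $c=K$ and $p=S=0$. Then $\ell=0$ and the mass drops out. For a minimal surface of general type, the first term of (4.11) is

$$
\sum_{(y,r)}\Big(\frac{48y^5r^3}{\beta_0^6\beta_1^6}\Big)^{\nu}\bigg[\delta_{\xi,0}\Big(\frac{y(y+r-1)}{(r+1)^2\beta_0}\Big)^{K^2}+(-1)^\nu\delta_{\xi,K}\Big(\frac{y(y-r+1)}{(r+1)^2\beta_1}\Big)^{K^2}\bigg]. \tag{6.2}
$$

The sum runs over the six solutions of (2.5) and (2.6). The second term of (4.11) is obtained by the replacements

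$$
\beta_{0,1}\to\frac{\beta_0\pm\beta_1}{\sqrt2},\qquad \delta_{\xi,k}\to2^{-b_2/2}(-1)^{\xi\cdot k}.
$$

The denominators vanish only at cusps, so the partition function is holomorphic on the upper half-plane. Non-minimal surfaces are reached with (3.4).

On $K3$ only $k_1=k_2=0$ occurs. Let $h=(\eta(2\tau)/\eta(\tau))^{24}$. Then

$$
\mathcal A^2=\frac{256}{3}\,\frac{y^{10}(y^2-1)^3}{(256h)^3}.
$$

Newton's identities for the cubic $y^2(y^2-3)^2=T$, with $T=4+256h$, give

$$
\sum_yy^{10}(y^2-1)^3=3888+4968\,T+243\,T^2.
$$

Since $h(\tau')=2^{-12}/h(\tau)$, we obtain

$$
Z_\xi^{K3}=\delta_{\xi,0}\Big(\frac9{64h^3}+\frac9{h^2}+\frac{81}h\Big)+162\,h+9\cdot2^{13}h^2+9\cdot2^{19}h^3. \tag{6.3}
$$

For $\xi\neq0$ the $q$-expansion has integer coefficients. It starts at instanton number four, the first value for which the complex dimension $6n-20$ of the moduli space is non-negative.

## 7. Conclusions and final remarks

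We have extended the computation of [3,6] to a non-simply-laced gauge algebra of rank two. Eq. (4.11) gives the correlators of $\mathcal O$ and $I(S)$ for $Spin(5)$ and $SO(5)$ on all simply connected Kähler surfaces with $b_2^+>1$, and it is covariant under the Hecke group. It passes three tests that were not built into it: the second blow-up equation, the phase in (5.2), and the limit to $SU(2)$ Donaldson theory.

The method of sects. 2.3 and 4.1 applies in principle to other groups. For $SU(2)$, one has $H=p_s^2+\wp(s)$, with frequency $4\varphi$ at $s=\pi$. A single quadrature gives $e^{F_1/2}\propto\vartheta_2(2\tau)/\vartheta_3(2\tau)$, the ratio of theta functions that appears in [4-6]. For larger groups the equilibria need not have closed forms [11], and non-Abelian points can contribute.

Two matters are left open. We have not shown that the superconformal point gives zero on non-Kähler manifolds. We also have not treated $b_2^+=1$, where the Coulomb branch integral must be added.

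## Appendix

We use $\vartheta_3=\sum_nq^{n^2/2}$, $\vartheta_4=\sum_n(-1)^nq^{n^2/2}$ and $\vartheta_2=\sum_nq^{(n+1/2)^2/2}$. The product formulae for these functions, together with $D\log(\vartheta_3/\vartheta_4)=\vartheta_2^4/8$, give

$$
\begin{gathered}
Dt=4\varphi(t^2-1),\qquad N^8=64\varphi^4(t^2-1),\qquad t^2-1=64h,\\
\beta_0^8=\frac{4(t+1)^3}{t-1},\qquad \frac{\beta_1^2}{\beta_0^2}=\frac{t-1}{t+1},\qquad (\beta_0\beta_1)^4=4(t^2-1).
\end{gathered} \tag{A.1}
$$

On the cubic (2.5), $2(t\mp1)=(y\pm1)^2(y\mp2)$.

The modular transformations are

$$
\begin{gathered}
\beta_{0,1}(\tau')=\frac{\beta_0\pm\beta_1}{\sqrt2},\qquad \frac{\varphi(\tau')}{2\tau^2}=-\frac{\vartheta_2^4}{16},\\
\beta_j(\tau+1)=(-1)^je^{-i\pi/4}\beta_j,\qquad \varphi(\tau+1)=\varphi.
\end{gathered} \tag{A.2}
$$

The values of $\tilde\wp$ at $\pi$, $\pi+2\pi\tau$ and $2\pi\tau$ are $\varphi(t/3+1)$, $\varphi(t/3-1)$ and $-2\varphi t/3$. Put $\tilde\wp(z)=\varphi(Y+t/3)$. The relation $\wp(z)=\tilde\wp(z)+\tilde\wp(z+2\pi\tau)-\tilde\wp(2\pi\tau)$ and the half-period addition formula give

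$$
\begin{gathered}
\tilde\wp'(z)^2=4\varphi^3(Y^2-1)(Y+t),\qquad \wp(z-\pi)=\wp(\pi)+\frac{4\varphi(Y+t)}{Y^2-1},\\
\wp(\pi)=\tfrac43\varphi t,\qquad \wp''(\pi)=8\varphi^2,\qquad \wp''''(\pi)=128\varphi^3t.
\end{gathered} \tag{A.3}
$$

On the conic (2.6) one has $4r^2-y^2=r^2-1=(y^2-4)/3$, and

$$
\begin{aligned}
(y+r-1)^2(y+2)&=2(y-1)(r+1)(2r+y),\\
(y-r+1)^2(y-2)&=2(y+1)(r+1)(2r-y).
\end{aligned} \tag{A.4}
$$
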